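\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Solid hulls of weighted Banach spaces of holomorphic functions of several variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
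Let $v$ be a radial weight on $\C^d$ or on its unit ball. We decide exactly when the solid hull of the weighted space $H_v^\infty$ is described by quadratic means on tori. For $d\le 2$ this is so for every weight, with an absolute constant. For $d\geq3$ it is so if and only if $v$ satisfies an explicit growth condition. In particular, the natural analogue of Kislyakov's coefficient theorem holds on the ball of $\C^2$ and fails on the ball of $\C^3$. The hull is computed in every dimension for the weights $\exp(-a|z|^p)$.
\end{abstract}

\section{Introduction and main result.}\label{sec1}

This paper concerns the size of the Taylor coefficients of holomorphic functions of $d$ variables with prescribed radial growth. We identify $f(z)=\sum_\alpha \hat f(\alpha)z^\alpha$ with the family of its coefficients, and we ask which families $(b_\alpha)$ satisfy $|b_\alpha|\le|\hat f(\alpha)|$ for some $f$ with $v|f|$ bounded. For instance, if $v(z)=e^{-|z|^2/2}$ on $\C^d$, they are the families with
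$$
\sup_{n\in\N_0^d}\ \sum_{n_i^2\le\alpha_i<(n_i+1)^2}|b_\alpha|^2\,\alpha^\alpha e^{-|\alpha|}<\infty ,
$$
see Corollary \ref{exp}. Parseval's identity gives a necessary condition for every weight. Theorem \ref{main} identifies all the dimensions and radial weights for which this condition is sufficient.

The subject starts with the theorem of de Leeuw, Kahane and Katznelson \cite{LKK}: every sequence in $\ell_2(\Z)$ is majorized by the Fourier coefficients of a continuous function. Kislyakov \cite{K1} proved the same for the disc and bidisc algebras; related results are in \cite{Bo}, \cite{K2}, \cite{KST}, \cite{N}. Bennett, Stegenga and Timoney \cite{BST} used his theorem to find the solid hull for doubling weights on the disc. Bonet and Taskinen \cite[Theorem 2.5]{BT1} found it for the weights on $\C$ which satisfy a regularity condition, later called (b), that follows from condition (B) of Lusky \cite{L}. Their work was continued, under the same condition, in \cite{BT2}, \cite{BLT} and \cite{Sch}. All these weighted results concern one variable. We know of no earlier description of the solid hull for $d\ge2$, even for $H^\infty$ of the ball.

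Let $\Omega$ be $\C^d$ or its Euclidean unit ball $\B_d$. A \emph{weight} is a continuous, positive, non-increasing function $v$ on $[0,\infty[$, respectively on $[0,1[$. In the first case we require $t^mv(t)\to0$ as $t\to\infty$ for every $m$. In the second we extend $v$ continuously to $[0,1]$, and we allow $v(1)>0$. We put
$$
H_v^\infty(\Omega):=\{f\in H(\Omega)\,:\,\|f\|_v:=\sup_{z\in\Omega}v(|z|)|f(z)|<\infty\}.
$$
For real $m>0$, let $t_m$ be a global maximum point of $t^mv(t)$. We say that $v$ satisfies \emph{condition} (G) if
\begin{equation}
\liminf_{m\to\infty}\ m\log\frac{t_{Lm}}{t_m}>0\quad\text{for some }L>1. \tag{G}
\end{equation}

Write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. For sets $A,B$ of complex families indexed by $\N_0^d$, the \emph{solid hull} and the set of \emph{multipliers} are, as in \cite{AS},
\begin{align*}
S(A)&:=\{b\,:\,\exists a\in A\text{ with }|b_\alpha|\le|a_\alpha|\ \forall\alpha\},\\
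(A,B)&:=\{\lambda\,:\,(\lambda_\alpha a_\alpha)\in B\ \forall a\in A\}.
\end{align*}
For $r\in[0,\infty[^d$ let $M_2(b,r):=(\sum_\alpha|b_\alpha|^2r^{2\alpha})^{1/2}$, and set
$$
S(v,\Omega):=\Big\{b\,:\,\|b\|_{2,v}:=\sup_{r\in\Omega\cap[0,\infty[^d}v(|r|)M_2(b,r)<\infty\Big\}.
$$
Since $M_2(f,r)$ is the quadratic mean of $f$ on the torus of polyradius $r$, we always have $S(H_v^\infty(\Omega))\subset S(v,\Omega)$.

\begin{theorem}\label{main}
For every $d\in\N$ and every weight $v$ the following are equivalent.
\begin{itemize}
\item[(i)] The solid hull of $H_v^\infty(\Omega)$ is $S(v,\Omega)$.
\item[(ii)] $(H_v^\infty(\Omega),\ell_1)=(S(v,\Omega),\ell_1)$.
\item[(iii)] Either $d\le2$, or $v$ satisfies {\rm (G)}.
\end{itemize}
In this case, for each $b\in S(v,\Omega)$ there is $f\in H_v^\infty(\Omega)$ with $|\hat f|\ge|b|$ and $\|f\|_v\le C\|b\|_{2,v}$. For $d\le2$ the constant $C$ is absolute.
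\end{theorem}

For $v=1$ we have $t_m=1$, which gives the following.

\begin{corollary}
The solid hull of $H^\infty(\B_d)$ equals $\{b:\sup_{|r|<1}M_2(b,r)<\infty\}$ if and only if $d\le2$.
\end{corollary}

The case $d=1$ of Theorem \ref{main} needs only Kislyakov's theorem and a decomposition into blocks in the spirit of \cite{L} and \cite{BT1}. The substance of the theorem lies in $d\ge2$, where one function has to be controlled on a continuum of tori in the same sphere. For weights on $\C^d$, condition (B) implies (G), but the hypothesis (b) of \cite{BT1} does not; see Remark \ref{remB}.

Section \ref{sec2} contains the main tool, a version of Kislyakov's theorem in which the error is small in every lower half-plane of frequencies at once. Sections \ref{sec3}--\ref{sec5} deal with polynomials on the ball. Theorem \ref{main} is proved in Section \ref{sec6}, and Section \ref{sec7} gives examples. We do not describe the solid hull in the cases where (iii) fails. The letters $c,C$ denote positive constants which, unless stated otherwise, depend at most on $d$.

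\section{Bounded approximation with control on half-planes.}\label{sec2}

We write $(s,h)$ for the coordinates of $\R^2$ and order its points lexicographically. A \emph{half-plane} always means a set $\{h\le\ell(s)\}$ with $\ell$ affine. The torus $\T^k=(\R/2\pi\Z)^k$ carries its normalized measure, $W$ is the algebra of absolutely convergent Fourier series on it, and $\spec f=\supp\hat f$.

Fix an additive map $\Pi:\Z^k\to\R^2$ and write $\Pi\alpha=(s(\alpha),h(\alpha))$. For $E\subset\R^2$, let $P_E$ be the orthogonal projection of $L^2(\T^k)$ onto the functions with spectrum in $\Pi^{-1}E$. In this section $M=2^{12}$, and all constants are absolute.

\begin{theorem}\label{local}
Let $b:\Z^k\to[0,\infty[$ have finite support, let $\mu(E)=\sum_{\Pi\alpha\in E}b_\alpha^2$ and let $0<\eps<1$. There are $g,F\in W$ with $|\hat g|=b$ such that
\begin{itemize}
\item[(a)] $\|F\|_\infty\le C\log(2/\eps)\|b\|_2$,
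\item[(b)] $\|P_H(F-g)\|_2^2\le\eps^2\mu(H)$ for every half-plane $H$,
\item[(c)] $\|P_{\{p\}}g\|_4^2\le C\mu(\{p\})$ for every $p\in\R^2$.
\end{itemize}
\end{theorem}

\begin{remark}\label{slab}
The plane is an increasing union of half-planes, so (b) gives $\|F-g\|_2\le\eps\|b\|_2$. If $h=0$ on $\Z^k$ and $s(\supp b)\subset[a,a']$, then the half-planes with $\mu(H)=0$ show that $s(\spec F)\subset[a,a']$.
\end{remark}

We split $g$ into pieces and multiply them by analytic cut-off functions, so that only a few pieces are large at any point. Such cut-offs are a classical tool; for the bidisc see \cite{K1}, \cite{Bo}. Here a cut-off for a given piece need not exist, but two well separated pieces can always share the task. We need five lemmas. The first one uses Tukey's notion of half-plane depth.

\begin{lemma}\label{thin}
Let $\mu$ be a probability measure on $\R^2$ with finite support $X$. There is $J\subset X$ with $\mu(J)\ge1/4$ such that $\mu([p,p'])\le100\mu(H)$ whenever $H$ is a half-plane and $p\le p'$ belong to $J\cap H$. Here $[p,p']=\{x\in X:p\le x\le p'\}$.
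\end{lemma}

\begin{proof}
For $x\in X$ choose a half-plane $H_x\ni x$ of least measure, and call this measure $q(x)$. The function $p\mapsto\sum_{x:\,p\in H_x}\mu(\{x\})/q(x)$ has $\mu$-integral $1$. Hence it is at most $2$ on a set $J_0\subset X$ with $\mu(J_0)\ge1/2$. For $I=[p,p']$ with $p,p'\in J_0$, let $m(I)$ be the least measure of a half-plane $H$ containing $p$ and $p'$. If $x\in I\setminus H$, the boundary of $H_x$ lies above that of $H$ at the abscissa of $x$. It then does so at the abscissa of $p$ or of $p'$, so that $H_x$ contains $p$ or $p'$. Therefore
\begin{equation}\label{depth}
\mu\{x\in I:q(x)\le t\}\le t+2t+2t=5t\qquad(t\ge m(I)).
\end{equation}

Call $I$ bad if $\mu(I)>100m(I)$. Choose bad intervals $I_1,I_2,\dots$ for as long as possible, each with the largest $m$ among those disjoint from the previous ones. Every bad $I$ meets some $I_i$ with $m(I)\le m_i:=m(I_i)$, and we assign it to such an $I_i$. Its endpoints satisfy $q\le m(I)$.

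Consider the endpoints of the intervals assigned to $I_i$. By \eqref{depth}, those inside $I_i$ have total measure at most $5m_i$. Now restrict to the intervals with $2^{-l-1}m_i<m(I)\le2^{-l}m_i$. Their endpoints to the left of $I_i$ all lie in the one interval which extends farthest to the left, so they have measure at most $5\cdot2^{-l}m_i$. The same holds on the right. Summing over $l\ge0$ gives a total of at most $25m_i\le\mu(I_i)/4$. We obtain $J$ by removing from $J_0$ all endpoints of bad intervals.
\end{proof}

Let $\alpha_1,\alpha_2,\dots$ be a finite list of distinct frequencies, and let $b_i>0$ satisfy $\sum b_i^2\le1$. Lay consecutive closed segments $U_i$ of lengths $b_i^2$ in $[0,1]$. For a closed $M$-adic interval $\Delta\subset[0,1]$, put $I(\Delta)=\{i:U_i\subset\Delta\}$. We say that $\Delta$ is of generation $n$ if $|\Delta|=M^{-n}$. The set $I(\Delta)$ is empty for large $n$. It is the disjoint union of the sets $I(\Delta')$, where $\Delta'$ runs over the $M$ children of $\Delta$, and of fewer than $M$ further indices, which we call \emph{loose}. Given unimodular numbers $\zeta_i$, we write $g_i=\zeta_ib_ie^{i\alpha_i\cdot\theta}$, $g_I=\sum_{i\in I}g_i$ and $g_\Delta=g_{I(\Delta)}$.

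\begin{lemma}\label{phases}
The $\zeta_i$ can be chosen so that $\|g_\Delta\|_q\le Cq|\Delta|^{1/2}$ for all $\Delta$ and all $q\ge2$, and $\|g_I\|_4\le C\|g_I\|_2$ for every set $I$ of consecutive indices.
\end{lemma}

\begin{proof}
Let
$$
\Gamma(f):=\int_{\T}\int_{\T^k}\exp\big(2\Re(e^{it}f(\theta))\big)\,d\theta\,dt=1+\sum_{l\ge1}\frac{\|f\|_{2l}^{2l}}{(l!)^2}.
$$
We arrange that $\Gamma(|\Delta|^{-1/2}g_\Delta)\le3$, proceeding from short intervals to long ones. This implies the first assertion. Suppose it holds for the children $\Delta'$ of $\Delta$. The series gives
$$
\Gamma(|\Delta|^{-1/2}g_{\Delta'})\le1+\|g_{\Delta'}\|_2^2/|\Delta|+2M^{-2},\qquad
\Gamma(|\Delta|^{-1/2}g_i)\le\exp(b_i^2/|\Delta|).
$$
Apply independent uniformly distributed translations and unimodular factors to the $g_{\Delta'}$ and to the loose $g_i$. This changes only phases, and it preserves the bounds already obtained. The expected value of $\Gamma(|\Delta|^{-1/2}g_\Delta)$ is the product of the values of $\Gamma$ on the pieces, which is at most $e^{1+2/M}<3$. So a good choice exists.

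For the second assertion let $U=\bigcup_{i\in I}U_i$. There are at most $2M$ maximal $M$-adic intervals $\Delta\subset U$ of each length, so $\sum|\Delta|^{1/2}\le C|U|^{1/2}$ over these intervals. If $i\in I$ lies in none of the corresponding sets $I(\Delta)$, then $b_i$ is at most the sum of $|\Delta|^{1/2}$ over those $\Delta$ which overlap $U_i$. Each $\Delta$ overlaps at most two such segments. The triangle inequality gives $\|g_I\|_4\le C|U|^{1/2}$.
\end{proof}

The next lemma is an analytic counterpart of the covering of a small planar set by two families of strips in \cite{ACP}.

\begin{lemma}\label{two}
Let $S_+,S_-$ be symmetric sets containing $0$ whose union is $\Z^k$. For each continuous $u\ge0$ there are trigonometric polynomials $u_\pm\ge0$ with $\spec u_\pm\subset S_\pm$, $u_++u_-\ge u$ and $\int(u_++u_-)\le2\|u\|_2$.
\end{lemma}

\begin{proof}
For real continuous $f_0,f_+,f_-$, let $N(f_0,f_+,f_-)$ be the infimum of $\int(u_++u_-)$ over the real trigonometric polynomials with $\spec u_\pm\subset S_\pm$, $u_\pm\ge f_\pm$ and $u_++u_-\ge f_0$. This functional is sublinear. By the Hahn--Banach theorem it dominates a linear functional which agrees with it at $(u,0,0)$. Since $N\le0$ on non-positive triples, the linear functional is given by positive measures $\nu_0,\nu_+,\nu_-$.

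Test on $\pm(f,f,0)$ with $\spec f\subset S_+$, and on $\pm(f,0,f)$ with $\spec f\subset S_-$. We find that $w_\pm=\nu_0+\nu_\pm$ are probability measures and that $\hat w_\pm=0$ on $S_\pm\setminus\{0\}$. Thus, for every Fej\'er kernel $K$ on $\T^k$,
$$
\int(\nu_0*K)^2\le\int(w_+*K)(w_-*K)=1.
$$
So $\nu_0$ has a density of $L^2$-norm at most $1$, and $N(u,0,0)=\int u\,d\nu_0\le\|u\|_2$.
\end{proof}

For $\sigma\in\R$ and $0\le\tau\le\infty$, put
$$
C_\pm(\sigma,\tau)=\{(s,h)\in\R^2:0\le\pm s\le\tau,\ h\ge\sigma s\}.
$$

\begin{lemma}\label{cut}
Let $\sigma\in\R$, $0\le\tau<\infty$ and $K\ge1$. Suppose that $f\in W$, $\|f\|_\infty\le M$, and that $s(\spec f)$ lies in an interval of length $K\tau$. Let $\delta$ be the measure of $\{|f|>1/2\}$. There are $A^\pm\in W$ with
$$
|A^\pm|\le1,\qquad \Pi(\spec A^\pm)\subset C_\pm(\sigma,\tau),\qquad\|1-A^\pm\|_4\le C(K\delta)^{1/8},
$$
such that $\min(|A^+|,|A^-|)\le1/M$ on $E=\{|f|\ge1\}$.
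\end{lemma}

\begin{proof}
If $\delta=0$, take $A^\pm=1$. Otherwise write $s(\alpha)=\bs\cdot\alpha$, and suppose first that $\tau>0$. Let $k_0$ be the Fej\'er kernel on $\R$ with spectrum $[-\tau/M,\tau/M]$. Choose $R=C/\tau$, $C\ge1$, so that $\int_{|y|>R}k_0\le1/8$. Put
$$
\mathcal Ea(\theta)=\int a(\theta+y\bs)k_0(y)\,dy,\qquad E^*=E+[-R,R]\bs .
$$
By Bernstein's inequality, $y\mapsto|f(\theta+y\bs)|$ has Lipschitz constant at most $MK\tau$. If $\theta\in E^*$, this function therefore exceeds $1/2$ on a subinterval of $[-2R,2R]$ of length $1/(MK\tau)$. Fubini's theorem gives $|E^*|\le CK\delta$. If $\tau=0$, then $|f|$ is invariant under the translations by $y\bs$. In that case let $E^*=E$, and let $\mathcal E$ be the mean over these translations, that is, the projection onto the frequencies with $s=0$.

Choose a continuous $u\ge1_{E^*}$ with $\|u\|_2^2\le CK\delta$. The cones $C_\pm=C_\pm(\sigma,\infty)$ and their negatives cover $\R^2$. So Lemma \ref{two} applies with $S_\pm=\Pi^{-1}(C_\pm\cup-C_\pm)$. Let $u^0_\pm=P_{\{0\}}u_\pm$ and
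$$
a_\pm=\exp\big(-6(u^0_\pm+2P_{C_\pm\setminus\{0\}}u_\pm)\big).
$$
Then $|a_\pm|=e^{-6u_\pm}\le1$ and $\Pi(\spec a_\pm)\subset C_\pm$. The cones are convex and contain no line, hence $\int a_\pm=\int\exp(-6u_\pm^0)\ge1-6\int u_\pm$. It follows that
$$
\|1-a_\pm\|_2^2\le2-2\int a_\pm\le C(K\delta)^{1/2}.
$$
On $E^*$ we have $|a_+|+|a_-|\le1+e^{-3}\le9/8$. Consequently $|\mathcal Ea_+|+|\mathcal Ea_-|\le11/8$ on $E$. The functions $A^\pm=(\mathcal Ea_\pm)^M$ have the required properties, since $(11/16)^M\le1/M$ and $\|1-A^\pm\|_4^4\le4M^2\|1-a_\pm\|_2^2$.
\end{proof}

\begin{lemma}\label{slope}
Let $X_1,\dots,X_4\subset\R^2$ be finite and non-empty. Suppose that $s\le s_0$ on $X_1\cup X_2$ and $s\ge s_0+\tau$ on $X_3\cup X_4$, where $\tau\ge0$. There are $\sigma\in\R$, $j_+\in\{1,2\}$ and $j_-\in\{3,4\}$ with the following property. If a half-plane $H$ meets at most one of the four sets and $p\in X_{j_\pm}\setminus H$, then $p+C_\pm(\sigma,\tau)$ does not meet $H$.
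\end{lemma}

\begin{proof}
This is trivial for $\tau=0$, so let $\tau>0$. Put $m_j(\sigma)=\min_{X_j}(h-\sigma s)$. The continuous function $\max(m_1,m_2)-\max(m_3,m_4)$ tends to $\pm\infty$ as $\sigma\to\pm\infty$. Let $\sigma$ be one of its zeros, and let $j_+,j_-$ realize the two maxima.

Suppose that $H=\{h\le as+a'\}$ contains $p+\xi$ but not $p$, where $p\in X_{j_+}$ and $\xi\in C_+(\sigma,\tau)$. Then $a>\sigma$. Let $x$ be a point of $X_3$ at which $m_3(\sigma)$ is attained. In passing from $p+\xi$ to $x$, the function $h-\sigma s$ does not increase and $s$ does not decrease. So $h-as$ does not increase, and $x\in H$. In the same way $H$ meets $X_4$, which is a contradiction. The argument for $j_-$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $\|b\|_2=1$. Take $J$ from Lemma \ref{thin}. List the frequencies of $\supp b\cap\Pi^{-1}J$ so that $\Pi\alpha_1\le\Pi\alpha_2\le\cdots$, and choose their phases by Lemma \ref{phases}. Until Step 4 we write $g=g_{[0,1]}$, which satisfies (c). By the choice of $J$, for every half-plane $H$,
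\begin{equation}\label{short}
\bigcup\{U_i:\Pi\alpha_i\in H\}\ \text{ lies in an interval of length }100\mu(H).
\end{equation}
Call $H$ \emph{$n$-light} if $100\mu(H)<M^{-n-1}$. Let $w(\Delta)$ be the diameter of $\{s(\alpha_i):i\in I(\Delta)\}$. Let $\Lambda$ exceed a large absolute constant, and put $\Lambda_n=8^{-n}\Lambda$.

\medskip\noindent\textbf{Step 1.} \textit{There are functions $F_\Delta,A_\Delta\in W$ with $|A_\Delta|\le1$ such that, for $\Delta$ of generation $n$,
\begin{equation}\label{rec}
F_\Delta=\sum_{\Delta'\ \rm child}F_{\Delta'}A_{\Delta'}+\sum_{i\ \rm loose}g_i,\qquad\|F_\Delta\|_\infty\le\Lambda_n .
\end{equation}
Moreover, each $\xi\in\spec A_{\Delta'}$ satisfies $|s(\xi)|\le2^{-n-2}w(\Delta)$ and
\begin{equation}\label{move}
\Pi\alpha_i+2^{n+2}\Pi\xi\notin H\quad\text{if $i\in I(\Delta')$, $H$ is $n$-light and $\Pi\alpha_i\notin H$.}
\end{equation}}

We put $F_\Delta=0$ and $A_\Delta=1$ if $I(\Delta)$ is empty, and we use downward induction on $n$. By the bounds on $s(\xi)$ in the later generations, $s(\spec F_{\Delta'})$ lies in an interval of length $2w(\Delta')$.

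Consider any seven children $\Delta_1<\dots<\Delta_7$ of $\Delta$ with non-empty index sets. Apply Lemma \ref{slope}, with $\tau=w(\Delta_4)$, to the four sets $\{\Pi\alpha_i:i\in I(\Delta_j)\}$, $j=1,3,5,7$. By \eqref{short}, an $n$-light half-plane meets at most one of them. We obtain $\sigma$ and two children $\Delta_+\in\{\Delta_1,\Delta_3\}$, $\Delta_-\in\{\Delta_5,\Delta_7\}$. Now apply Lemma \ref{cut} with this $\sigma$ and with
$$
f=MF_{\Delta_4}/\Lambda_{n+1},\qquad\tau=2^{-n-2}M^{-7}w(\Delta_4),\qquad K=2^{n+3}M^7 .
$$
Attach the resulting function $A^\pm$ to $\Delta_\pm$.

Let $A_{\Delta'}$ be the product of all the functions attached to $\Delta'$. There are at most $M^7$ factors and the complement of $H$ is convex, so the assertions about $\xi$ hold. Define $F_\Delta$ by \eqref{rec}. At no point can seven of the products $|F_{\Delta'}A_{\Delta'}|$ exceed $\Lambda_{n+1}/M$. Indeed, for these seven children we would have $|f|\ge1$ at that point, and then $|A_{\Delta'}|\le1/M$ for one of them. Hence, if $\Lambda\ge512$,
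$$
|F_\Delta|\le6\Lambda_{n+1}+\Lambda_{n+1}+M^{(1-n)/2}\le8\Lambda_{n+1}=\Lambda_n .
$$

\medskip\noindent\textbf{Step 2.} \textit{Let $e_n=\max\|F_\Delta-g_\Delta\|_2$ over generation $n$, and $a_n=\max\|1-A_{\Delta'}\|_4$ over generation $n+1$. There is an absolute $\gamma>0$ such that $e_n,a_n\le\exp(-\gamma\Lambda8^n)$.}

\smallskip
The moment bounds of Lemma \ref{phases} give $|\{|g_{\Delta'}|>t\}|\le C\exp(-ct|\Delta'|^{-1/2})$. Together with Chebyshev's inequality this yields, for an absolute $\gamma>0$,
$$
|\{|F_{\Delta'}|>\Lambda_{n+1}/2M\}|\le C\exp(-16\gamma\Lambda8^n)+C64^ne_{n+1}^2 .
$$
By Lemma \ref{cut}, \eqref{rec} and H\"older's inequality,
$$
a_n\le C2^n\big(\exp(-2\gamma\Lambda8^n)+e_{n+1}^{1/4}\big),\qquad e_n\le Me_{n+1}+Ca_n .
$$
If $e_{n+1}\le\exp(-\gamma\Lambda8^{n+1})$, both quantities are at most $C2^n\exp(-2\gamma\Lambda8^n)$. This is at most $\exp(-\gamma\Lambda8^n)$ for all $n$ when $\Lambda$ is large. Since $e_n=0$ for large $n$, the claim follows by downward induction.

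\medskip\noindent\textbf{Step 3.} \textit{The function $F=F_{[0,1]}$ satisfies $\|P_H(F-g)\|_2\le Ce^{-\gamma\Lambda}\mu(H)^{1/2}$ for every half-plane $H$.}

\smallskip
Suppose that $\mu(H)>0$, and let $n\ge0$ be the first integer for which $H$ is not $n$-light. Then $M^{-n}\le C\mu(H)$. Using \eqref{rec} $n$ times, we get
\begin{equation}\label{unfold}
F-g=\sum_\Delta(F_\Delta-g_\Delta)B_\Delta+\sum_\Delta g_\Delta(B_\Delta-1)+\sum_ig_i(B_i-1).
\end{equation}
Here $\Delta$ runs over generation $n$, and $i$ over the indices which lie in none of these $I(\Delta)$. Each $B$ is the product of the factors $A_{\Delta'}$ of generations $1,\dots,n$ for which $I(\Delta')$ contains the indices in question. By Step 2, $\|1-B\|_4\le Ce^{-\gamma\Lambda}$, and the first sum has $L^2$-norm at most $M^ne_n\le Ce^{-\gamma\Lambda}M^{-n/2}$.

If $\Pi\alpha_i\notin H$, then \eqref{move} and convexity show that $P_H(g_iB)=P_Hg_i=0$ for the corresponding $B$. The segments $U_i$ with $\Pi\alpha_i\in H$ lie in an interval of length $M^{-n}$. Hence $P_H$ annihilates all but at most two terms of the second sum. It annihilates all but at most one term of the third, because each segment occurring there has a multiple of $M^{-n}$ in its interior. In the surviving terms $\|g_\Delta\|_4\le C\mu(H)^{1/2}$ and $b_i\le\mu(H)^{1/2}$, which proves the claim. If $\mu(H)=0$, use \eqref{unfold} with $n$ so large that all the $I(\Delta)$ are empty.

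\medskip\noindent\textbf{Step 4.} \textit{Exhaustion.} Repeat the construction for the restriction of $b$ to the complement of $\Pi^{-1}J$, suitably normalized, and continue in this way. In the $l$-th repetition use $\Lambda+l$ in place of $\Lambda$. The measure treated there is dominated by $\mu$ and has mass at most $(3/4)^l$. The process ends after finitely many repetitions, and it never splits a fibre of $\Pi$. The sums $g$ and $F$ of the functions obtained satisfy $|\hat g|=b$ and (c), as well as
$$
\|F\|_\infty\le\sum_{l\ge0}(\Lambda+l)(3/4)^{l/2}\le C\Lambda,\qquad\|P_H(F-g)\|_2\le Ce^{-\gamma\Lambda}\mu(H)^{1/2}.
$$
It remains to take $\Lambda=C\log(2/\eps)$.
\end{proof}

We shall need a form of the theorem which is stable under multiplication by slowly varying functions.

\begin{corollary}\label{stable}
Let $\kappa:\R^2\to\R^2$ be linear, let $b:\Z^2\to[0,\infty[$ have finite support and let $0<\eps<1$. There are continuous functions $g,\Phi$ on $\T^2$ with $|\hat g|=b$ and $\|\Phi\|_\infty\le C\eps^{-1}\|b\|_2$ which have the following property. Suppose that
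$$
0\le A\le1,\qquad\kappa(\spec A)\subset[-1,1]^2,\qquad\|1-A\|_4\le\eps,
$$
and that $\eta\in[-5,5]^2$ satisfies $\eta_2<0$ or $\eta=0$. Then
$$
\sum_\alpha|(\Phi A-g)^\wedge(\alpha)|^2e^{2\eta\cdot\kappa\alpha}\le C\eps^2\sum_\alpha b_\alpha^2e^{2\eta\cdot\kappa\alpha}.
$$
\end{corollary}

\begin{proof}
Let $p(\alpha)\in\Z^2$ be the coordinatewise integer part of $\kappa\alpha$. Apply Theorem \ref{local} on $\T^2\times\T^2$, with the coefficient $b_\alpha$ at the frequency $(p(\alpha),\alpha)$ and with $\Pi(p,\alpha)=p$. Write the two resulting functions as $\sum_pe^{ip\cdot\omega}g_p(\theta)$ and $F(\omega,\theta)=\sum_pe^{ip\cdot\omega}F_p(\theta)$. The sets $\{p:\eta\cdot p\ge t\}$ are half-planes if $\eta_2<0$. Integrating (b) against $e^{2t}dt$, or using Remark \ref{slab} if $\eta=0$, we get
\begin{equation}\label{layer}
\sum_pe^{2\eta\cdot p}\|F_p-g_p\|_2^2\le\eps^2\sum_pe^{2\eta\cdot p}\|g_p\|_2^2 .
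\end{equation}

Fix a Schwartz function $K$ on $\R^2$ with $0\le\hat K\le1$, $\hat K=1$ on $[-1,1]^2$ and $\hat K=0$ outside $[-2,2]^2$. Let $V_p$ be the Fourier multiplier with symbol $\hat K(\kappa\alpha-p)$, so that $V_pg_p=g_p$. Put
$$
g=\sum_pg_p,\qquad\Phi(\theta)=\sum_pV_pF_p(\theta)=\int_{\R^2}F(x,\theta-\kappa^Tx)K(x)\,dx .
$$
The integral gives the bound for $\Phi$. Furthermore
$$
\Phi A-g=\sum_p\big(A\,V_p(F_p-g_p)+(A-1)g_p\big).
$$
The $p$-th term has its spectrum in $\kappa^{-1}(p+[-3,3]^2)$. By (c), its $L^2$-norm is at most $\|F_p-g_p\|_2+C\eps\|g_p\|_2$. These spectra have bounded overlap, and on the $p$-th one $e^{\eta\cdot\kappa\alpha}$ is comparable to $e^{\eta\cdot p}$. Now use \eqref{layer}.
\end{proof}

\section{Polynomials on the ball.}\label{sec3}

Let $\Sigma=\{r\in\,]0,\infty[^d:|r|=1\}$ and $\|b\|_\Sigma=\sup_{r\in\Sigma}M_2(b,r)$. For a holomorphic polynomial, $\|\cdot\|_\infty$ is the supremum over $\B_d$. Products, quotients, logarithms and inequalities of vectors are taken coordinatewise. For $\xi\in\R^d$ let $\deg\xi=\sum\xi_i$, so that $\deg\alpha=|\alpha|$ for a multi-index.

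Let $b\ge0$ be finitely supported. We call a polynomial $G$ an \emph{$\eps$-approximant} of $b$ if, for some polynomial $g$ with $|\hat g|=b$,
\begin{equation}\label{appr}
\|G\|_\infty\le C\eps^{-2}\|b\|_\Sigma,\qquad\|G-g\|_\Sigma\le\eps\|b\|_\Sigma .
\end{equation}
To find approximants for all $0<\eps<1$, it is enough to treat small $\eps$ and to obtain $C\eps$ in the second inequality. We may also split $b$ into a bounded number of parts with disjoint supports.

For $\alpha\in\,]0,\infty[^d$ and $r\in\Sigma$ put
$$
\rho(\alpha)=\big(\sqrt{\alpha_i/\deg\alpha}\,\big)_{i}\in\Sigma,\qquad D(\alpha,r)=\alpha\cdot\log(\rho(\alpha)/r).
$$
The inequalities $1-1/x\le\log x\le(x^2-1)/2$ give
\begin{equation}\label{D}
\frac{\deg\alpha}2|\rho(\alpha)-r|^2\le D(\alpha,r)\le\frac{\deg\alpha}2\sum_i\frac{(\rho_i(\alpha)^2-r_i^2)^2}{r_i^2}.
\end{equation}
Given $\beta\in\N^d$, define a Euclidean norm on $\R^d$ by
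$$
\|\xi\|_\beta^2=\frac{(\deg\xi)^2}{|\beta|^2}+\sum_i\frac{(\xi_i-\rho_i(\beta)^2\deg\xi)^2}{\beta_i},
$$
and let $\|\cdot\|_\beta^*$ be the dual norm.

Let $Z\subset\{\alpha\in\N^d:N\le|\alpha|<2N\}$, where $N\ge1$. We divide $Z$ into \emph{cells} as follows. Pick $\beta\in Z$, remove the cell $Q=\{\alpha\in Z:\|\alpha-\beta\|_\beta\le1/18\}$, and repeat with what is left. For the cell $Q$ with centre $\beta$ put
$$
\rho_Q=\rho(\beta),\qquad E_Q(r)=(r/\rho_Q)^\beta=e^{-D(\beta,r)},\qquad Q^*=\{\alpha\in\R^d:\|\alpha-\beta\|_\beta\le1/9\}.
$$
Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. For $\Phi\in L^\infty(\T^d)$ let
$$
T_Q\Phi(z)=\sum_\alpha\chi(18\|\alpha-\beta\|_\beta)\hat\Phi(\alpha)(z/\rho_Q)^\alpha .
$$

\begin{lemma}\label{cells}
The sets $Q^*$ have bounded overlap and lie in $]0,\infty[^d$. On $Q^*$ we have $\frac89|\beta|\le\deg\alpha\le\frac{10}9|\beta|$. Moreover, for $r\in\Sigma$:
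\begin{itemize}
\item[(i)] $E_Q(r)\le\exp(-N|r-\rho_Q|^2/2)$ and $\sum_QE_Q(r)^{1/6}\le C$;
\item[(ii)] $cE_Q(r)^{4/3}\le(r/\rho_Q)^\alpha\le CE_Q(r)^{2/3}$ for $\alpha\in Q^*$;
\item[(iii)] $T_Q\Phi(re^{i\theta})=\int_{\R^d}\Phi(\theta-\phi)k_{Q,r}(\phi)\,d\phi$, where
$$
\int_{\R^d}(1+\|\phi\|_\beta^*)|k_{Q,r}(\phi)|\,d\phi\le CE_Q(r)^{1/2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
The bound on the degrees is clear. If $\|\alpha-\beta\|_\beta\le1/3$, then $|\alpha_i-\beta_i|\le(\beta_i+\sqrt{\beta_i})/3\le2\beta_i/3$. So $\alpha$ has positive coordinates, and \eqref{D} gives $D(\alpha,\rho_Q)\le1$ and $|\rho(\alpha)-\rho_Q|\le CN^{-1/2}$.

For two centres $\beta,\beta'$, the $i$-th numerator in $\|\beta'-\beta\|_\beta^2$ is the square of $|\beta'|(\rho_i(\beta')^2-\rho_i(\beta)^2)$. Since $\beta_i\ge1$, it follows that the points $(|\beta|/N,\sqrt N\rho(\beta))$ belonging to different centres are at distance at least $c$ from one another. This proves the bounded overlap and, together with \eqref{D}, assertion (i).

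The affine function $\ell(\alpha)=1-\alpha\cdot\log(r/\rho_Q)=1-D(\alpha,\rho_Q)+D(\alpha,r)$ is non-negative for $\|\alpha-\beta\|_\beta\le1/3$. Its gradient therefore has dual norm at most $3\ell(\beta)$. Thus $\frac23\ell(\beta)\le\ell\le\frac43\ell(\beta)$ on $Q^*$, which is (ii). Finally, in orthonormal coordinates for $\|\cdot\|_\beta$, the derivatives of order at most $d+2$ of the symbol $\chi(18\|\alpha-\beta\|_\beta)e^{1-\ell(\alpha)}$ are bounded by $C\ell(\beta)^{d+2}e^{-2\ell(\beta)/3}\le CE_Q(r)^{1/2}$. The inverse Fourier transform of this symbol is the kernel in (iii).
\end{proof}

\begin{proposition}\label{shell}
If $b\ge0$ is supported in $\{\alpha\in\N_0^d:N\le|\alpha|<2N\}$, then it has $\eps$-approximants whose monomials have degrees between the least and the largest degree in $\supp b$.
\end{proposition}

\begin{proof}
Split $b$ according to the set of non-zero coordinates of $\alpha$. The two norms in \eqref{appr} do not change when unused variables are dropped. So we may assume that $Z=\supp b\subset\N^d$, and also that $\|b\|_\Sigma=1$. For each cell $Q$ apply Theorem \ref{local}, with $\Pi\alpha=(\deg\alpha,0)$, to the family $(b_\alpha\rho_Q^\alpha)_{\alpha\in Q}$, whose $\ell_2$-norm is at most $1$. Call the resulting functions $g_Q,F_Q$, and put $g=\sum T_Qg_Q$, $G=\sum T_QF_Q$. Then $|\hat g|=b$. By Lemma \ref{cells} and Remark \ref{slab}, we have $\|G\|_\infty\le C\log(2/\eps)$ and $\|G-g\|_\Sigma\le C\eps$, and the degrees are as stated.
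\end{proof}

\section{The ball of $\C^2$.}\label{sec4}

In two variables we can combine any number of dyadic ranges of degrees, by a stopping time argument.

\begin{proposition}\label{ball2}
Every finitely supported $b\ge0$ on $\N^2$ has $\eps$-approximants. The degree of each of their monomials is within a factor $2$ of the degree of some element of $\supp b$.
\end{proposition}

We first fix notation. Assume that $\|b\|_\Sigma\le1$. After splitting $b$ into $14$ parts, we may assume that it is supported in finitely many \emph{levels} $N_k\le|\alpha|<2N_k$, $k\ge1$, where $N_k=2^{14k-l}$ for $k\ge0$ and $l\in\{1,\dots,14\}$ is fixed. Divide the part of $\supp b$ in each level into cells. Let $c_k(r)$ be the mean $M_2(\cdot,r)$ of the restriction of $b$ to level $k$, and put $c_0(r)=1$. Then $\sum_{k\ge0}c_k(r)^2\le2$ on $\Sigma$.

For a cell $Q$ of level $k$, let $j(Q)$ be the largest $j\in\{0,\dots,k-1\}$ such that
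\begin{equation}\label{jQ}
c_j(r')\ge2^{j-k}\quad\text{for some $r'\in\Sigma$ with }|r'-\rho_Q|\le N_j^{-1/2}.
\end{equation}
We say that $Q$ is \emph{close} to $r\in\Sigma$ if $r\ge\rho_Q/2$ and $|r-\rho_Q|\le N_{j(Q)}^{-1/2}$.

\begin{lemma}\label{far}
For each $r\in\Sigma$, the sum of $E_Q(r)^{2/3}$ over the cells of all levels which are not close to $r$ is at most $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{cells}(i), it suffices to bound $E_Q(r)^{1/3}$, for these cells in level $k$, by numbers whose sum over $k$ is at most $C$. Write $\rho=\rho_Q$.

Suppose first that $r_i<\rho_i/2$ for some $i$. All the terms in
$$
D(\beta,r)=\sum_l\beta_l\Big(\log\frac{\rho_l}{r_l}+\frac{r_l^2}{2\rho_l^2}-\frac12\Big)
$$
are non-negative, and the $i$-th is at least $\frac14\log(\rho_i/r_i)$. Also $\rho_i^2\ge1/(2N_k)$ and $|r-\rho|\ge r_i$. Hence
$$
E_Q(r)^{1/3}\le\min\big((2N_kr_i^2)^{1/24},\exp(-N_kr_i^2/6)\big),
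$$
and these numbers have a bounded sum over $k$ and $i$.

Suppose next that $r\ge\rho/2$ and $x:=N_j|r-\rho|^2>1$, where $j=j(Q)$. Take $r'$ as in \eqref{jQ}. Measuring angles from the axis $\{r_i=0\}$, we see that $|r-\rho|\le\frac\pi2\max(r_i,\rho_i)\le\pi r_i$. Therefore $r'\le6r$, and $r''=(r')^2/r$ satisfies
$$
|r''|^2=1+\sum_i\frac{((r_i')^2-r_i^2)^2}{r_i^2}\le1+49|r'-r|^2\le1+200|r-\rho|^2 .
$$
If $j\ge1$, the Cauchy--Schwarz inequality gives
$$
4^{j-k}\le c_j(r')^2\le c_j(r)c_j(r'')\le c_j(r)|r''|^{2N_j}\le c_j(r)e^{200x}.
$$
The inequality between the outer terms is trivial for $j=0$. With $q=N_k/N_j=2^{14(k-j)}$ we obtain
$$
E_Q(r)^{1/3}\le e^{-qx/6}\le c_j(r)^216^{k-j}e^{-(q/6-400)x}\le2^{j-k}c_j(r)^2 .
$$
Finally, $\sum_k\sum_{j<k}2^{j-k}c_j(r)^2\le2$.
\end{proof}

On the unit sphere we use the metric $\dist(z,z')=|1-\langle z,z'\rangle|^{1/2}$, see \cite[5.1.2]{R}. A polynomial $P$ of degree at most $n\geq1$ satisfies
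\begin{equation}\label{lip}
|P(z)-P(z')|\le C\sqrt n\,\dist(z,z')\|P\|_\infty .
\end{equation}
Indeed, let $t=n/(n+1)$. Then $P(\cdot/t)$ is bounded by $e\|P\|_\infty$ on the ball. The square of the pseudohyperbolic distance of $tz$ and $tz'$ equals
$$
1-(1-t^2)^2|1-t^2\langle z,z'\rangle|^{-2}\le2n\dist(z,z')^2,
$$
and the Schwarz--Pick lemma applies.

\begin{proof}[Proof of Proposition \ref{ball2}]
\textbf{Step 1.} \textit{Construction.} Let $Q$ be a cell of level $k$ with centre $\beta$. Put $\rho=\rho_Q$ and $\bs=(\rho_2/\rho_1,-\rho_1/\rho_2)$. The vectors $\bs$ and $\mathbf 1=(1,1)$ are orthonormal for the inner product $\sum\rho_i^2x_iy_i$, and
$$
\|\xi\|_\beta^2=(\bs\cdot\xi)^2/|\beta|+(\deg\xi)^2/|\beta|^2 .
$$
For $\phi=a\bs+a'\mathbf 1$, Taylor's formula therefore gives
\begin{equation}\label{kor}
\dist(\rho e^{i\theta},\rho e^{i(\theta-\phi)})\le|a|+|a'|^{1/2}\le CN_k^{-1/2}(1+\|\phi\|_\beta^*).
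\end{equation}
Apply Corollary \ref{stable} to $(b_\alpha\rho^\alpha)_{\alpha\in Q}$ with
$$
\kappa\xi=\big(N_{j(Q)}^{-1/2}\,\bs\cdot\xi,\ N_{j(Q)}^{-1}\deg\xi\big).
$$
We get functions $g_Q$ and $\Phi_Q$ with $\|\Phi_Q\|_\infty\le C\eps^{-1}c_Q$, where $c_Q=\|g_Q\|_2\le1$. The polynomial $g=\sum_QT_Qg_Q$ satisfies $|\hat g|=b$.

Let $\lambda=C_0\eps^{-2}$, with $C_0$ a large absolute constant. Fix a Schwartz function $K\ge0$ on $\R^2$ with integral $1$ and spectrum in $[-1,1]^2$. We define polynomials $S_k$ inductively, starting with $S_0=0$. Let $\chi_k$ be the indicator function of the part of the sphere where $\max_{i<k}|S_i|\le\lambda$. For the cells $Q$ of level $k$ put
$$
A_Q(\theta)=\int_{\R^2}\chi_k\big(\rho e^{i(\theta-\kappa^Tx)}\big)K(x)\,dx,\qquad G_Q=T_Q(\Phi_QA_Q),
$$
and let $S_k=S_{k-1}+\sum_QG_Q$. Let $G$ be the last of the $S_k$. Note that $0\le A_Q\le1$ and $\kappa(\spec A_Q)\subset[-1,1]^2$. By Lemma \ref{cells}, the monomials of $S_k-S_{k-1}$ have degrees in $[N_k/2,3N_k]$, and
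\begin{equation}\label{jump}
\|S_k-S_{k-1}\|_\infty\le C\eps^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 2.} \textit{If $\eps$ is small, then $\|G-g\|_\Sigma\le C\eps$.}

\smallskip
Assume that $\|1-A_Q\|_4\le\eps$ for all cells of level at most $k$. This is true for $k=1$. Let $Q$ be such a cell and let $r\in\Sigma$. Then $\log(r/\rho)=a\bs+a'\mathbf 1$, where
$$
a=\rho_1\rho_2\Big(\log\frac{r_1}{\rho_1}-\log\frac{r_2}{\rho_2}\Big),\qquad a'=-\frac{D(\beta,r)}{|\beta|}.
$$
In particular $a'<0$ unless $r=\rho$. If $Q$ is close to $r$, then $|a|\le2|r-\rho|$, and $|a'|\le\frac92|r-\rho|^2$ by \eqref{D}. Hence $(r/\rho)^\alpha=e^{\eta\cdot\kappa\alpha}$ for an $\eta$ allowed in Corollary \ref{stable}, and
$$
M_2(G_Q-T_Qg_Q,r)\le C\eps M_2(b1_Q,r).
$$
If $Q$ is not close to $r$, the case $\eta=0$ and Lemma \ref{cells}(ii) bound the left side by $C\eps E_Q(r)^{2/3}$. We add the squares of these estimates, using the bounded overlap of the $Q^*$ and Lemma \ref{far}. The result is
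\begin{equation}\label{err}
\Big\|S_k-\sum_{Q\text{ of level}\le k}T_Qg_Q\Big\|_\Sigma\le C\eps,
\end{equation}
with $C$ independent of $k$ and $C_0$. So $\|S_k\|_\Sigma\le2$ if $\eps$ is small.

On each circle $\{e^{it}z\}$, the polynomials $S_i$, $i\le k$, are de la Vall\'ee-Poussin means of $S_k$. By the Hardy--Littlewood maximal theorem, $\max_{i\le k}|S_i|$ has quadratic mean at most $C$ on every torus in the sphere. For the cells of level $k+1$ we conclude that $\|1-A_Q\|_4^4\le C\lambda^{-2}\le\eps^4$, provided that $C_0$ is large. By induction, \eqref{err} holds for all $k$.

\medskip\noindent\textbf{Step 3.} \textit{We have $\|G\|_\infty\le2\lambda+C\eps^{-1}$.}

\smallskip
Let $z=re^{i\theta}$ with $r\in\Sigma$; these points are dense in the sphere. We may assume that there is a first $n$ with $|S_n(z)|>2\lambda$. By \eqref{jump}, $|S_n(z)|\le2\lambda+C\eps^{-1}$. For $k>n$, \eqref{lip} and \eqref{jump} give
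\begin{equation}\label{stop}
\chi_k(z')\le\lambda^{-1}|S_n(z)-S_n(z')|\le CN_n^{1/2}\dist(z,z').
\end{equation}
Let $j=j_k$ be the largest $j<k$ with $c_j(r)\ge2^{j-k}$, and let $Q$ be a cell of level $k$.

If $|r-\rho_Q|>N_j^{-1/2}$, then $E_Q(r)^{1/4}\le\exp(-N_k/8N_j)\le8^{j-k}\le2^{j-k}c_j(r)^2$. Hence
$$
|G_Q(z)|\le C\eps^{-1}2^{j-k}c_j(r)^2E_Q(r)^{1/4}.
$$
The sum of these terms over $Q$ and $k$ is at most $C\eps^{-1}$.

If $|r-\rho_Q|\le N_j^{-1/2}$, then $j(Q)\ge j$ and $\dist(z,\rho_Qe^{i\theta})\le N_j^{-1/2}$. From \eqref{stop}, both inequalities in \eqref{kor}, and $A_Q\le1$ we get
$$
A_Q(\theta-\phi)\le C\min\big(1,(N_n/N_j)^{1/2}\big)(1+\|\phi\|_\beta^*).
$$
By Lemma \ref{cells}(ii), $c_QE_Q(r)^{4/3}\le Cc_k(r)$, and so $c_QE_Q(r)^{1/2}\le Cc_k(r)^{1/4}E_Q(r)^{1/6}$. Lemma \ref{cells}(iii) and (i) now show that these cells of level $k$ contribute at most
$$
C\eps^{-1}c_k(r)^{1/4}2^{-7(l_k-n)},\qquad\text{where }l_k=\max(j_k,n).
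$$
If $n<k<k'$ and $l_k=l_{k'}$, then $j_{k'}<k<k'$, and therefore $c_k(r)<2^{k-k'}$. Taking for $k'$ the last level with $l_{k'}=l$, we find that $\sum_{k:\,l_k=l}c_k(r)^{1/4}\le C$ for each $l\ge n$. Summation over $l$ completes Step 3, and with it the proof.
\end{proof}

\section{The ball of $\C^3$.}\label{sec5}

We now show that long ranges of degrees cannot be combined in three variables. We place $n$ frequencies near a twisted cubic and test with a Riesz product. The unwanted frequencies of the product are suppressed by repeating the configuration along a tree.

\begin{proposition}\label{ball3}
For each $n\ge3$ there is $L>1$ with the following property. For all sufficiently large $m$ there are non-negative families $b,\lambda$ supported in $\{\alpha\in\N^3:m\le|\alpha|\le Lm\}$ such that $\|b\|_\Sigma\le4$, $\sum\lambda_\alpha b_\alpha=\sqrt n$ and
\begin{equation}\label{mult}
\sum_\alpha\lambda_\alpha|\hat f(\alpha)|\le C\|f\|_\infty\qquad(f\in H^\infty(\B_3)),
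\end{equation}
where $C$ is absolute.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{The configuration.} Let $\tau_i=4^{i-n-1}$ for $1\le i\le n$. Let $\mathcal V$ consist of the $\nu\in\{-1,0,1\}^n$ with $\sum\nu_i=1$, except for the unit vectors. For each $\nu\in\mathcal V$ there is a monic cubic $P=P_\nu$, non-negative on $[0,\infty[$, with $P'(0)\ne0$ and
$$
\sum_i\nu_iP(\tau_i)<0 .
$$
To see this, let $k>l$ be the two largest indices in the support of $\nu$. If $\nu_k=-1$, take $P=\tau^3+\tau$. If $\nu_k=1$ and $\nu_l=-1$, take $P=\tau(\tau-\tau_k)^2$; the sum is then at most $(-\frac9{16}+\frac13)\tau_l\tau_k^2$. If $\nu_k=\nu_l=1$, then $\sum_{i<k}\nu_i=0$, so that
$$
\sum_i\nu_i(\tau_i-\tau_k)^2=-\sum_{i<k}\nu_i\tau_i(2\tau_k-\tau_i)\le\Big(-\frac74+\frac23\Big)\tau_l\tau_k<0 .
$$
In this case take $P=(\tau+a)(\tau-\tau_k)^2$ with $a$ large.

Write $P_\nu=\tau^3-x_2\tau^2-x_1\tau+P_\nu(0)$, where $x=(x_1,x_2)\ne0$. For $R\ge1$ put
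$$
u_\nu=Rx/|x|^2,\quad w_i=(\tau_i,\tau_i^2),\quad h_i=1+\tau_i^3/R,\quad \ell_i(u)=w_i\cdot u-h_i|u|^2 .
$$
Then $\ell_i(u_\nu)=R|x|^{-2}(P_\nu(0)-P_\nu(\tau_i)-R)$. Let $U=\{u_\nu:\nu\in\mathcal V\}$ and $\omega(u)=\max_ie^{2\ell_i(u)}$. We can fix $R$ so large that, for all $\nu\in\mathcal V$,
\begin{equation}\label{gain}
\omega(u_\nu)\le1,\qquad\exp\Big(2\sum_i\nu_i\ell_i(u_\nu)\Big)\ge2\cdot27^n\omega(u_\nu).
\end{equation}

\medskip\noindent\textbf{Step 2.} \textit{The tree.} Call a word $Q$ in the alphabet $U$ \emph{inner} if the sum of $\omega$ over its letters is less than $1$. A \emph{leaf} is a word $Qu$ which is not inner, although $Q$ is. The inner words and the leaves form a finite tree. Put $N_k=2mK^k$, where $m\ge K$. Below, $o(1)$ refers to $K\to\infty$ and is uniform in $m$; at the end $K$ is fixed sufficiently large.

We define points $r_Q\in\Sigma$, starting from $r_\emptyset=(1,1,1)/\sqrt3$. For an inner word $Q$ of length $k$, choose a linear isometry $\iota_Q$ of $\R^2$ onto $r_Q^\perp$. Let $r_{Qu}$ be the unit vector in the direction of $r_Q+N_k^{-1/2}\iota_Qu$. All these points are within $o(1)$ of $r_\emptyset$. Let $\alpha_{Q,i}\in\N^3$ be a lattice point within distance $1$ of
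$$
N_kh_i\,r_Q^2+N_k^{1/2}\,r_Q\,(\iota_Qw_i),
$$
the products being coordinatewise. Then $|\alpha_{Q,i}|=N_kh_i+O(1)$. By \eqref{D},
\begin{equation}\label{centre}
D(\alpha_{Q,i},r_Q)\le1,\qquad|\rho(\alpha_{Q,i})-r_Q|\le2N_k^{-1/2}.
\end{equation}

Say that a word $Q$ of length $k$ is \emph{near} $r\in\Sigma$ if $|r-r_Q|\le K^{1/4}N_k^{-1/2}$. For large $K$, the parent of a word near $r$ is near $r$, and two different children of one word cannot both be near $r$. So the words near $r$, if any, form a path from the root. By \eqref{centre} it follows that all the $\alpha_{Q,i}$ are distinct.

If $Qu$ is near $r$, then $N_k^{1/2}(r-r_Q)=\iota_Qu+o(1)$. Expand the logarithm to second order and use $r_Q\cdot(r-r_Q)=-|r-r_Q|^2/2$. This gives $N_k\,r_Q^2\cdot\log(r/r_Q)=-|u|^2+o(1)$, and hence
\begin{equation}\label{asym}
\alpha_{Q,i}\cdot\log(r/r_Q)=\ell_i(u)+o(1).
\end{equation}

Define $b_\alpha=n^{-1/2}r_Q^{-\alpha}$ for $\alpha=\alpha_{Q,i}$, and $b_\alpha=0$ otherwise. The degrees in its support lie in $[m,Lm]$, with $L$ independent of $m$. Fix $r\in\Sigma$. By \eqref{D} and \eqref{centre}, each inner word contributes at most $e^2$ to $M_2(b,r)^2$, and the words which are not near $r$ contribute $o(1)$ in total. If $Qu$ is near $r$, then $Q$ contributes at most $2\omega(u)$, by \eqref{asym}. The sum of $\omega$ along a path is less than $2$. Therefore $M_2(b,r)^2\le o(1)+4+e^2\le16$.

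\medskip\noindent\textbf{Step 3.} \textit{The multiplier.} Let $\|f\|_\infty\le1$. For $\nu\in\{-1,0,1\}^n$ put $\alpha_{Q,\nu}=\sum\nu_i\alpha_{Q,i}$. Its degree is within $N_k/4$ of $N_k\sum\nu_i$. For $\nu\ne0$ it is non-zero, because $\sum\nu_iw_i\ne0$. Hence the Riesz products $\prod_i(1+\cos(\alpha_{Q,i}\cdot\theta+\phi_i))$ have integral $1$.

Multiply the coefficients of $f$ by $\chi(4|\alpha|/N_k-4)$. The result is a polynomial bounded by an absolute constant, since it is an integral of rotations of $f$ against a kernel of bounded $L^1$-norm. Integrate it on the torus of polyradius $r_Q$ against a Riesz product with suitable $\phi_i$. Only the frequencies with $\sum\nu_i=1$ contribute, and we obtain
\begin{equation}\label{riesz}
\sum_i|\hat f(\alpha_{Q,i})|r_Q^{\alpha_{Q,i}}\le C+2\sum_{\nu\in\mathcal V}y_{Q,\nu},\qquad y_{Q,\nu}:=|\hat f(\alpha_{Q,\nu})|r_Q^{\alpha_{Q,\nu}}.
\end{equation}

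Let $\nu\in\mathcal V$ and let $Q'$ be a leaf. All initial segments of $Q'$ are near $r_{Q'}$, and $M_2(f,r_{Q'})\le1$. So \eqref{gain} and \eqref{asym} give
\begin{equation}\label{path}
\sum_{Q:\ Q'\text{ begins with }Qu_\nu}\omega(u_\nu)y_{Q,\nu}^2\le27^{-n}.
\end{equation}
Walk at random from the root to a leaf, choosing the letter $u$ with probability $1/(Z\omega(u))$, where $Z=\sum_{u\in U}1/\omega(u)$. Let $p_Q$ be the probability of visiting the inner word $Q$. Taking expectations in \eqref{path} gives $\sum_Qp_Qy_{Q,\nu}^2\le27^{-n}Z$. The sum of $\omega$ over the letters of a leaf is at least $1$, which in the same way gives $\sum_Qp_Q\ge Z/|U|\ge3^{-n}Z$.

The normalized weights $q_Q=p_Q/\sum_{Q''}p_{Q''}$ thus satisfy $\sum_Qq_Qy_{Q,\nu}\le3^{-n}$, by the Cauchy--Schwarz inequality. Put $\lambda_\alpha=q_Qr_Q^\alpha$ for $\alpha=\alpha_{Q,i}$, and $\lambda_\alpha=0$ otherwise. Then $\sum\lambda_\alpha b_\alpha=\sqrt n$, and averaging \eqref{riesz} with the weights $q_Q$ gives \eqref{mult}.
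\end{proof}

\section{The solid hull of $H_v^\infty(\Omega)$.}\label{sec6}

We pass from approximants to majorants by the iteration of \cite{LKK}.

\begin{proposition}\label{block}
Let $0\le a\le a'$ be integers, and let $b$ be supported in $\{\alpha\in\N_0^d:a\le|\alpha|\le a'\}$. There is a polynomial $f$ with exponents in the same set such that $|\hat f|\ge|b|$ and $\|f\|_\infty\le C\|b\|_\Sigma$. The constant is absolute if $d\le2$. In general it depends only on $d$ and on an upper bound for $a'/(a+1)$.
\end{proposition}

\begin{proof}
We first note that every non-negative family supported in this set has $\eps$-approximants with exponents in the set, with a constant in \eqref{appr} of the stated kind. In general this follows from Proposition \ref{shell}, after splitting into the constant term and dyadic ranges of degrees. For $d=1$ it follows from Theorem \ref{local} and Remark \ref{slab}, with $\Pi\alpha=(\alpha,0)$. For $d=2$, the case $d=1$ takes care of the multi-indices with a zero coordinate. Proposition \ref{shell} takes care of those with $|\alpha|<2a$ or $|\alpha|>a'/2$, and Proposition \ref{ball2} of the rest.

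We may assume that $b\ge0$. Put $\gamma_n=1+1/(n+1)$, $\eps_n=(\gamma_n-\gamma_{n+1})/8$ and $f_0=0$. Given $f_n$, let
$$
J_n=\{\alpha:|\hat f_n(\alpha)|<\gamma_nb_\alpha\},\qquad b^n=4b1_{J_n}.
$$
Let $G_n$ be an $\eps_n$-approximant of $b^n$, and set $f_{n+1}=f_n+G_n$. The family $e=\big||\hat G_n|-b^n\big|$ satisfies $\|e\|_\Sigma\le\eps_n\|b^n\|_\Sigma$. Both on $J_n$ and outside it we have $|\hat f_{n+1}|\ge\gamma_nb-e$. So $e\ge8\eps_nb$ on $J_{n+1}$, which implies $\|b^{n+1}\|_\Sigma\le\|b^n\|_\Sigma/2$. Since $b$ has finite support, $J_n$ is eventually empty. Finally,
$$
\|f_n\|_\infty\le C\sum_{l\ge0}\eps_l^{-2}2^{-l}\|b\|_\Sigma\le C\|b\|_\Sigma .\qedhere
$$
\end{proof}

For $m\ge0$, and for $t>0$ with $v(t)>0$, put
$$
\psi(m)=\log\max_xx^mv(x),\qquad\Theta(m,t)=\psi(m)-\log(t^mv(t))\ge0 .
$$
Both functions are continuous and convex in $m$. For $m>0$ we have $\Theta(m,t_m)=0$, and $\log t_m$ is a subgradient of $\psi$ at $m$. If (G) fails, then for each $L>1$ there are arbitrarily large $m$ with $\Theta(Lm,t_m)\le Lm\log(t_{Lm}/t_m)\le1$. By convexity, these $m$ satisfy
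\begin{equation}\label{flat}
\Theta(l,t_m)\le1\qquad(m\le l\le Lm).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) holds because $\ell_1$ is solid.

\medskip\noindent\textbf{Step 1.} \textit{{\rm (iii)} implies {\rm (i)} and the norm estimate.}

\smallskip
Let $\|b\|_{2,v}\le1$. By Montel's theorem we may assume that $b$ is supported in $\{|\alpha|<n\}$, as long as our bounds do not depend on $n$. By continuity there are numbers $0=m_0<\dots<m_p=n$ with
$$
\psi(m_i)+\psi(m_{i+1})-2\psi\Big(\frac{m_i+m_{i+1}}2\Big)\le1,
$$
and with equality except possibly on the last interval. Let $x_i=t_{(m_i+m_{i+1})/2}$. Then $0\le\Theta(\cdot,x_i)\le1$ on $[m_i,m_{i+1}]$. For fixed $t$, the function $\Theta(\cdot,t)$ has the same second differences as $\psi$. On all but at most two of the intervals it is therefore monotone and changes by at least $1$. Hence
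\begin{equation}\label{geom}
\sum_ie^{-\Theta(m_i,t)}\le C .
\end{equation}

If (G) holds, then $m_{i+1}/(m_i+1)$ is bounded by a constant depending only on $v$. Indeed, suppose that $m\log(t_{Lm}/t_m)\ge\delta>0$ for all $m\ge m^*$. If $m\ge m^*$ and $[m/2,2Lm]\subset[m_i,m_{i+1}]$, then
\begin{align*}
m\log(t_m/x_i)&\ge2\big(\Theta(m,x_i)-\Theta(m/2,x_i)\big),\\
Lm\log(t_{Lm}/x_i)&\le\Theta(2Lm,x_i)-\Theta(Lm,x_i).
\end{align*}
So the variation of $\Theta(\cdot,x_i)$ on $[m/2,2Lm]$ is at least $\delta/2$. Its variation on $[m_i,m_{i+1}]$ is at most $2$. Thus there is room for at most $4/\delta$ non-overlapping intervals of this form, which proves the claim.

Apply Proposition \ref{block} to the family $v(x_i)x_i^{|\alpha|}b_\alpha$, $m_i\le|\alpha|<m_{i+1}$, and rescale. We obtain a polynomial $f_i$ with degrees in $[m_i,m_{i+1}[$ which majorizes $b$ there and satisfies $v(x_i)|f_i(z)|\le C$ for $|z|=x_i$. For $|z|=t$, the maximum principle on complex lines through the origin gives
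$$
v(t)|f_i(z)|\le C\max_{m\in\{m_i,m_{i+1}\}}\frac{t^mv(t)}{x_i^mv(x_i)}\le C\big(e^{-\Theta(m_i,t)}+e^{-\Theta(m_{i+1},t)}\big).
$$
By \eqref{geom}, $f=\sum f_i$ satisfies $\|f\|_v\le C$ and $|\hat f|\ge|b|$. The constant is absolute for $d\le2$, and otherwise it depends only on $d$ and $v$.

\medskip\noindent\textbf{Step 2.} \textit{{\rm (ii)} implies {\rm (iii)}.}

\smallskip
Suppose that $d\ge3$ and that (G) fails. Given $n$, take $L$ from Proposition \ref{ball3} and a large $m$ satisfying \eqref{flat}. Regard the families $b,\lambda$ of that proposition as families on $\N_0^d$, and put
$$
b'_\alpha=\frac{b_\alpha}{t_m^{|\alpha|}v(t_m)},\qquad\lambda'_\alpha=\lambda_\alpha t_m^{|\alpha|}v(t_m).
$$
By \eqref{flat}, $\|b'\|_{2,v}\le4e$. Restricting $f(t_mz)$ to the first three variables, we get $\sum\lambda'_\alpha|\hat f(\alpha)|\le C\|f\|_v$. Also $\sum\lambda'_\alpha b'_\alpha=\sqrt n$.

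Since $n$ is arbitrary, for each $j\in\N$ there are non-negative families $b^j,\lambda^j$ with
$$
\|b^j\|_{2,v}\le2^{-j},\qquad\sum_\alpha\lambda^j_\alpha b^j_\alpha\ge1,\qquad\sum_\alpha\lambda^j_\alpha|\hat f(\alpha)|\le2^{-j}\|f\|_v
$$
for all $f\in H_v^\infty(\Omega)$. Then $\sum_j\lambda^j$ is a multiplier from $H_v^\infty(\Omega)$ into $\ell_1$, and $\sum_jb^j$ belongs to $S(v,\Omega)$, but their product is not summable. So (ii) fails.
\end{proof}

\section{Examples.}\label{sec7}

\begin{corollary}\label{exp}
Let $v(t)=\exp(-at^p)$ with $a,p>0$, and let $d\in\N$. For $n\in\N_0^d$ put $Q_n=\{\alpha:n_i^2\le\alpha_i<(n_i+1)^2\ \forall i\}$. With $0^0=1$, put
$$
w_\alpha:=\|z^\alpha\|_v^2=\frac{\alpha^\alpha}{|\alpha|^{|\alpha|}}\Big(\frac{|\alpha|}{aep}\Big)^{2|\alpha|/p}.
$$
Then
\begin{align*}
S(H_v^\infty(\C^d))&=\Big\{b:\sup_n\sum_{\alpha\in Q_n}|b_\alpha|^2w_\alpha<\infty\Big\},\\
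(H_v^\infty(\C^d),\ell_1)&=\Big\{\lambda:\sum_n\Big(\sum_{\alpha\in Q_n}|\lambda_\alpha|^2/w_\alpha\Big)^{1/2}<\infty\Big\}.
\end{align*}
\end{corollary}

\begin{proof}
Here $t_m=(m/ap)^{1/p}$, so (G) holds. For $t>0$ and $r\in\Sigma$ we have
$$
v(t)(tr)^\alpha=w_\alpha^{1/2}\exp\big(-D(\alpha,r)-\Theta(|\alpha|,t)\big),
$$
where $D$ is extended by continuity to $\alpha\in\N_0^d$. With $y_i=apt^pr_i^2$, a calculation gives
$$
2D(\alpha,r)+p\,\Theta(|\alpha|,t)=\sum_i\Big(\alpha_i\log\frac{\alpha_i}{y_i}-\alpha_i+y_i\Big).
$$
The right side is at least $\sum(\sqrt{\alpha_i}-\sqrt{y_i})^2$, so $\|b\|_{2,v}^2$ is at most a constant times the supremum in the statement. It is at most $\sum(\alpha_i-y_i)^2/y_i$, which does not exceed $4d$ if $\alpha\in Q_n$ and $y_i=(n_i+1)^2$. This gives the reverse estimate. The first formula now follows from Theorem \ref{main}, and the second by duality.
\end{proof}

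Condition (G) also holds for $v(t)=\exp(-(\log^+t)^p)$, $p>1$, on $\C^d$, where $\log t_m=(m/p)^{1/(p-1)}$. It holds for $v(t)=(1-t)^a$, $a>0$, on $\B_d$, where $t_m=m/(m+a)$. It fails for $v(t)=(\log\frac e{1-t})^{-a}$, $a>0$, because then $m(1-t_m)\to0$. For these logarithmic weights the solid hull is $S(v,\B_d)$ only when $d\le2$.

\begin{remark}\label{remB}
We compare (G) with the conditions used in \cite{BT1}, for weights on $\C^d$.

(1) Lusky's condition (B) says that for every $K$ there are $K',c$ such that $\Theta(l,t_n)\le K$ and $|n-l|\ge c$ imply $\Theta(n,t_l)\le K'$. It implies (G), so the solid hull of a space with such a weight is $S(v,\C^d)$ in every dimension. Indeed, suppose that (G) fails. Take large $L$ and $m$ satisfying \eqref{flat}, and put $n=Lm/2$. Since $\Theta(0,t_m)\to\infty$ as $m\to\infty$, there is $l\in\,]0,m[$ with $\Theta(l,t_m)=1$. By convexity, $m\log(t_m/t_l)\ge1$ and $n\log(t_n/t_m)\le1$. Hence
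\begin{align*}
\Theta(l,t_n)&\le\Theta(l,t_m)+(n-l)\log(t_n/t_m)\le2,\\
\Theta(n,t_l)&\ge(n-m)\log(t_m/t_l)\ge L/2-1,
\end{align*}
and (B) fails.

(2) The hypothesis (b) of \cite[Theorem 2.5]{BT1} asks for a sequence $m_n\uparrow\infty$ such that $\Theta(m_n,t_{m_{n+1}})$ and $\Theta(m_{n+1},t_{m_n})$ stay in a compact subset of $]\log2,\infty[$. It does not imply (G). Let $m_0=0$, and let $m_{n+1}-m_n$ be $1$ for even $n$ and $nm_n$ for odd $n$. Define $\psi\in C^1$ by $\psi(0)=\psi'(0)=0$ and $\psi''=2(m_{n+1}-m_n)^{-2}$ on $]m_n,m_{n+1}[$. Then $v(t)=\inf_{m\ge0}e^{\psi(m)}t^{-m}$ is a weight with $\log t_m=\psi'(m)$, and both quantities in (b) equal $1$. For odd $n\ge L$, however, $m_n\log(t_{Lm_n}/t_{m_n})\le2/n$, so (G) fails. Thus (b) is not needed in two variables, and it is not sufficient in three.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACP} G. Alberti, M. Cs\"ornyei, D. Preiss, Structure of null sets in the plane and applications, European Congress of Mathematics, Eur. Math. Soc., Z\"urich, 2005, 3--22.

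\bibitem{AS} J.M. Anderson, A.L. Shields, Coefficient multipliers of Bloch functions, Trans. Amer. Math. Soc. 224 (1976), 255--265.

\bibitem{BST} G. Bennett, D.A. Stegenga, R.M. Timoney, Coefficients of Bloch and Lipschitz functions, Illinois J. Math. 25 (1981), 520--531.

\bibitem{BLT} J. Bonet, W. Lusky, J. Taskinen, Solid hulls and cores of weighted $H^\infty$-spaces, Rev. Mat. Complut. 31 (2018), 781--804.

\bibitem{BT1} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of entire functions, Rev. Mat. Iberoam. 34 (2018), 593--608.

\bibitem{BT2} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of analytic functions on the unit disc with exponential weights, Ann. Acad. Sci. Fenn. Math. 43 (2018), 521--530.

\bibitem{Bo} J. Bourgain, Some results on the bidisc algebra, Ast\'erisque 131 (1985), 279--298.

\bibitem{K1} S.V. Kislyakov, Fourier coefficients of boundary values of functions analytic in the disc and in the bidisc, Trudy Mat. Inst. Steklov. 155 (1981), 77--94.

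\bibitem{K2} S.V. Kislyakov, Fourier coefficients of continuous functions and a class of multipliers, Ann. Inst. Fourier 38 (1988), no. 2, 147--183.

\bibitem{KST} A. Kulikov, M. Saucedo, S. Tikhonov, Fourier coefficients of continuous functions with sparse spectrum, arXiv:2605.06025.

\bibitem{LKK} K. de Leeuw, J.-P. Kahane, Y. Katznelson, Sur les coefficients de Fourier des fonctions continues, C. R. Acad. Sci. Paris S\'er. A 285 (1977), 1001--1003.

\bibitem{L} W. Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic functions, Studia Math. 175 (2006), 19--45.

\bibitem{N} F.L. Nazarov, The Bang solution of the coefficient problem, St. Petersburg Math. J. 9 (1998), 407--419.

\bibitem{R} W. Rudin, Function Theory in the Unit Ball of $\C^n$, Springer, New York, 1980.

\bibitem{Sch} G. Schindl, Solid hulls and cores of classes of weighted entire functions defined in terms of associated weight functions, arXiv:2005.03167.

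\end{thebibliography}

\end{document}
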